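\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C_{\ell,n}}
\newcommand{\cH}{\mathcal H}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gram}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Surj}{Surj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

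\begin{document}

\title[Cohen--Lenstra with roots of unity: a short proof]
{A short proof of the Lipnowski--Sawin--Tsimerman theorem on class groups
and roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lipnowski, Sawin and Tsimerman found the limiting distribution of the
$\ell$-part of the class group of a hyperelliptic curve over $\F_q$,
together with two bilinear invariants $\omega$ and $\psi$, when $\ell^n$
exactly divides $q-1$ and both $q$ and the genus tend to infinity. We give
a short proof of the full theorem from the same geometric inputs. The
moments are obtained by counting the solutions of one linear equation in
a Gram matrix. The distribution then follows from a sieve in one
variable, because a surjection onto a group with invertible $\psi$ is an
isomorphism as soon as the ranks agree.
\end{abstract}

\maketitle

\section{Introduction}

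Let $\ell$ be an odd prime. The Cohen--Lenstra heuristics for the
$\ell$-part of a class group need correcting when the base field contains
the $\ell$th roots of unity. For hyperelliptic function fields, the
correct distribution was determined in general by Lipnowski, Sawin and
Tsimerman \cite{LST}. They attach to the class group two invariants
$\omega$ and $\psi$, and prove that the resulting triple is
equidistributed for an explicit measure $\mu$. The purpose of this paper
is to give a simpler proof of their theorem.

We take from the literature the same three geometric facts as \cite{LST}:
the trace formula with Deligne's bounds, Yu's monodromy theorem, and the
bound of Ellenberg, Venkatesh and Westerland for the Betti numbers of
Hurwitz spaces. These are stated in Section \ref{ss-inputs}. The rest of
the argument is elementary. It uses no result of \cite{LST} and no
general theorem on the moment problem.

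\subsection{A main result}

Fix $n\ge1$ and put $N=\ell^n$. Call $q$ \emph{admissible} if it is an odd
prime power and $q-1$ is divisible by $\ell^n$ but not by $\ell^{n+1}$.
Let $\cH_{g,q}$ be the set of isomorphism classes of smooth projective
hyperelliptic curves of genus $g$ over $\F_q$, and put
\[
c_\ell=\prod_{i\ge1}(1+\ell^{-i})^{-1}=\prod_{i\ge0}(1-\ell^{-2i-1}).
\]
With $\omega$ and $\psi$ forgotten, the theorem reads as follows.

\begin{thm}[{\cite[Theorem 1.1]{LST}}]\label{t-intro}
Let $G$ be a finite abelian $\ell$-group, and write
$G[N]\cong\bigoplus_{a=1}^n(\Z/\ell^a)^{m_a}$. As $g$ and $q$ tend to
infinity in any manner, with $q$ admissible, the proportion of
$C\in\cH_{g,q}$ with $\Pic^0(C)(\F_q)_\ell\cong G$ tends to
\begin{equation}\label{e-formula}
\frac{c_\ell\,|(\wedge^2G)[N]|}{|\Aut G|}\,
\prod_{j=1}^{m_n}(1-\ell^{-j})\,
\prod_{a=1}^{n-1}\ \prod_{\substack{1\le j\le m_a\\ j\text{ odd}}}
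(1-\ell^{-j}).
\end{equation}
\end{thm}

We deduce this from the full statement, Theorem \ref{t-main}, which keeps
track of $\omega$ and $\psi$ and bounds the error in the moments. We also
prove the characterization of $\mu$ by its moments (Theorem
\ref{t-measure}). The part of \cite{LST} that formulates and tests a
conjecture for number fields is not considered here.

\subsection{Prior work}

Friedman and Washington \cite{FW} proposed to explain the heuristics of
Cohen and Lenstra \cite{CL} over function fields by treating Frobenius as
a random symplectic similitude. The effect of roots of unity was noticed
by Achter \cite{Achter} and Malle \cite{Malle}. Garton \cite{Garton}
computed the moments of the random matrix model for every $n$, and its
distribution for $n\le2$. Ellenberg, Venkatesh and Westerland \cite{EVW}
proved the homological stability theorem that lets $q$ grow arbitrarily
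slowly with $g$. Lipnowski and Tsimerman \cite{LT} introduced $\omega$.

The proof in \cite{LST} constructs $\mu$ from a second matrix model, on
the symplectic Lie algebra. It computes the distribution and moments of
that model, proves a uniform bound by Fourier analysis, and shows that
the moments determine $\mu$ by inverting an infinite matrix. It then
compares the two models and builds a cover of configuration space for
each triple $(G,\omega,\psi)$.

A later route goes through the general theory of moments of Sawin and
Wood \cite{SW1}; see also \cite{VP} for abelian groups. In
\cite[\S7]{SW2}, formulas of the kind \eqref{e-formula} are obtained by
evaluating the inversion formula of that theory, a sum over extensions of
$G$. In \cite{SW3} the theory is applied to non-abelian groups carrying
an invariant that refines $\omega$ and $\psi$. On the geometric side,
Landesman and Levy \cite{LL} computed the limiting moments of the
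underlying group for fixed large $q$, by determining the stable homology
of Hurwitz spaces. We need none of these results.

Several of our ingredients are borrowed. The definitions are those of
\cite{LST}, as is the idea of controlling $\psi$ through the Hurwitz
space of a larger group. Computing moments by Witt's theorem is standard
\cite{Garton,LT}, and Lee and Yu \cite{LY} use frames and their Gram
matrices for this purpose in the orthogonal group. The alternating sum
\eqref{e-sieve} is the sieve for vector spaces used by Sawin
\cite[\S2]{Sawin}. The simplifications are described in Section
\ref{ss-idea}.

\subsection{Plan of the paper}

Section \ref{s-beg} describes the triples $(G,\omega,\psi)$ in
coordinates and defines $\mu$. Section \ref{s-ff} attaches a triple to a
curve and states the main theorem. Section \ref{s-rmt} computes the
moments for a random similitude and recovers $\mu$ and
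\eqref{e-formula} from them. Section \ref{s-proof} transfers the moment
computation to curves.

\subsection{Linearization and rank}\label{ss-idea}

Two observations make the proof short. First, a surjection from the
cokernel of $F-1$ onto $\bigoplus\Z/d_i$ is given by vectors $s_i$ that
the adjoint of $F$ sends to vectors of the form $s_i+d_it_i$. The
condition that a similitude can do this is \emph{linear} in the Gram
matrix of the $s_i$ and $t_i$, and so are $\omega$ and $\psi$. Hence all
values of $(\omega,\psi)$ are equally likely in the limit, and no Lie
algebra model is needed. The same description writes the number of
surjections as a trace, so one cover of configuration space serves for
all $(\omega,\psi)$.

Second, if $\psi$ is invertible on $G$, then a surjection of triples
$X\to G$ is an isomorphism exactly when $\rk X=\rk G$. To pass from
moments to probabilities we therefore only have to sieve on one integer,
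the rank. The resulting series is Euler's series for $c_\ell$, whatever
$G$ and $n$ may be.

\section{Bilinearly enhanced groups}\label{s-beg}

\subsection{The category}

Let $G$ be a finite abelian $\ell$-group. Put $G^\vee=\Hom(G,\Q/\Z)$ and
$\rk G=\dim_{\F_\ell}G[\ell]$. We regard $\wedge^2G$ as the subgroup of
$G\otimes G$ generated by the elements $x\wedge y=x\otimes y-y\otimes x$.
Let $M$ be a power of $\ell$, and write $\alpha,\beta\in G^\vee[M]$ as
$a/M,b/M$ with $a,b\in\Hom(G,\Z/M)$. For $\omega\in\wedge^2G$ put
$\omega_M(\alpha,\beta)=(a\otimes b)(\omega)/M\in\Q/\Z$.

\begin{definition}[\cite{LST}]
Let $\cB(G)$ be the set of pairs $\omega\in(\wedge^2G)[N]$,
$\psi\in\Hom(G^\vee[N],G[N])$ such that
\begin{equation}\label{e-compat}
\beta\bigl(\psi(\tfrac MN\alpha)\bigr)
-\alpha\bigl(\psi(\tfrac MN\beta)\bigr)=2\omega_M(\alpha,\beta)
\end{equation}
for all powers $M\ge N$ of $\ell$ and all $\alpha,\beta\in G^\vee[M]$. A
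\emph{bilinearly enhanced group} (BEG) is a triple
$G^\bullet=(G,\omega,\psi)$ with $(\omega,\psi)\in\cB(G)$. We call it
\emph{nondegenerate} if $\psi$ is an isomorphism.
\end{definition}

The set $\cB(G)$ is an abelian group killed by $N$. It is a functor of
$G$, a homomorphism $f$ acting by
$f_*(\omega,\psi)=((f\otimes f)\omega,\,f\psi f^\vee)$. A morphism of
BEGs is a homomorphism carrying the first pair to the second. We write
$\Surj(X^\bullet,G^\bullet)$ for the set of surjective morphisms and
$\cC$ for the set of isomorphism classes of BEGs.

\begin{lemma}\label{l-rank}
If $f\in\Surj(X^\bullet,G^\bullet)$ and $G^\bullet$ is nondegenerate,
then $f$ is an isomorphism if and only if $\rk X=\rk G$.
\end{lemma}

\begin{proof}
Each $y\in G[\ell]$ is the image of
$\psi_Xf^\vee\psi_G^{-1}(y)\in X[\ell]$. So $X[\ell]\to G[\ell]$ is onto,
and $\rk\ker f=\rk X-\rk G$.
\end{proof}

\subsection{Coordinates}\label{ss-coord}

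Write $G=\bigoplus_{i=1}^r(\Z/d_i)b_i$ with $1<d_1\le\dots\le d_r$, and
put $n_i=\min(d_i,N)$. Then
\[
|(\wedge^2G)[N]|=\prod_{i<j}n_i,\qquad
|(\Sym^2G)[N]|=\prod_{i\le j}n_i .
\]
The characters $\chi_i$ with $\chi_i(b_j)=\delta_{ij}/n_i$ form a basis
of $G^\vee[N]$. We write
\[
\omega=\sum_{i<j}w_{ij}\,b_i\wedge b_j,\qquad
\psi(\chi_i)=\sum_jp_{ij}b_j .
\]
Here $w_{ij}$ is an integer modulo $d_i$ with $d_i\mid Nw_{ij}$, and
$p_{ij}$ is an integer modulo $d_j$ with $d_j\mid n_ip_{ij}$.

\begin{lemma}\label{l-coord}
Condition \eqref{e-compat} is equivalent to
\begin{equation}\label{e-coord}
n_ip_{ij}-n_jp_{ji}\equiv2Nw_{ij}\pmod{d_in_j}\qquad(i<j).
\end{equation}
An element of $\cB(G)$ is determined by the $w_{ij}$ and the $p_{ij}$
with $i\le j$, and
\[
|\cB(G)|=|(\wedge^2G)[N]|\cdot|(\Sym^2G)[N]|.
\]
\end{lemma}

\begin{proof}
Put $u_i=\min(d_i,M)$. The group $G^\vee[M]$ is generated by the
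$\alpha_i$ with $\alpha_i(b_j)=\delta_{ij}/u_i$, and $\frac MN\alpha_i$
is the integer multiple $\frac{Mn_i}{Nu_i}\chi_i$ of $\chi_i$. Both sides
of \eqref{e-compat} are alternating, so it suffices to test it on
$(\alpha_i,\alpha_j)$ with $i<j$. There it says
\[
n_ip_{ij}-n_jp_{ji}-2Nw_{ij}\in\frac{Nu_iu_j}{M}\,\Z .
\]
The power of $\ell$ on the right is $u_i\min(Nd_j/M,N)$. It is at most
$d_in_j$, with equality for $M=\max(N,d_j)$. This gives \eqref{e-coord}.

Now choose the $w_{ij}$ and the $p_{ij}$ with $i\le j$; each has $n_i$
possible values. Since $n_j$ divides both $n_ip_{ij}$ and $N$,
\eqref{e-coord} has a unique solution $p_{ji}$ modulo $d_i$. It satisfies
$d_i\mid n_jp_{ji}$, because $d_i$ divides the other two terms.
\end{proof}

\subsection{The measure}

Put $\m_G=1/|(\Sym^2G)[N]|$, and define a measure on $\cC$ by
\[
\mu(G^\bullet)=
\begin{cases}
c_\ell\,\m_G/|\Aut G^\bullet|&\text{if $G^\bullet$ is nondegenerate,}\\
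0&\text{otherwise.}
\end{cases}
\]
The \emph{$G^\bullet$-moment} of a measure $\nu$ on $\cC$ is
$\E_\nu\#\Surj(*,G^\bullet)$. Convergence of measures on $\cC$ means
weak-$*$ convergence, that is, convergence at each point. The next
theorem contains \cite[Theorem 2.3]{LST} and is proved in Section
\ref{ss-measure}.

\begin{thm}\label{t-measure}
The measure $\mu$ is the unique probability measure on $\cC$ whose
$G^\bullet$-moment is $\m_G$ for every $G^\bullet$. Any sequence of
probability measures whose moments converge to these values converges to
$\mu$.
\end{thm}

\section{Definitions and statement of results in the function field
setting}\label{s-ff}

\subsection{The invariants of a symplectic similitude}

Let $T$ be a free $\Z_\ell$-module of rank $2g$ with a perfect
alternating pairing $\langle\ ,\ \rangle$, and let $q$ be admissible. Let
$\GSp^{(q)}(T)$ be the coset of $\Sp(T)$ consisting of the similitudes
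with multiplier $q$. A star denotes the adjoint, so $F^*=qF^{-1}$ for
$F\in\GSp^{(q)}(T)$.

Suppose that $X=T/(F-1)T$ is finite. Let $\omega_T\in\wedge^2T$ be the
element on which $\langle\cdot,s\rangle\otimes\langle\cdot,t\rangle$
takes the value $\langle s,t\rangle$ for all $s,t$. Define $\omega_X$ to
be the image of $\frac{q-1}{2N}\omega_T$ in $\wedge^2X$. It is killed by
$N$, since $F\omega_T=q\omega_T$.

The character $\frac1M\langle\cdot,s\rangle$ of $T$ factors through $X$
if and only if $(F^*-1)s\in MT$. For $M=N$ this is equivalent to
$(F-1)s\in NT$. Following \cite[\S3.1]{LST}, define
\begin{equation}\label{e-psi}
\psi_X\bigl(\tfrac1N\langle\cdot,s\rangle\bigr)=\tfrac1N(F-1)s\in X[N].
\end{equation}
Since $F-1$ is injective on $T$, the map $\psi_X$ is injective, and hence
bijective.

For characters $\alpha=\frac1M\langle\cdot,s\rangle$ and
$\beta=\frac1M\langle\cdot,t\rangle$ of $X$, the two sides of
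\eqref{e-compat} differ by
\[
\frac{\langle s,(F^*-1)t\rangle+\langle(F^*-1)s,t\rangle
-(q-1)\langle s,t\rangle}{MN}
=-\frac{\langle(F^*-1)s,(F^*-1)t\rangle}{MN},
\]
which lies in $\Z_\ell$. So $X_F^\bullet=(X,\omega_X,\psi_X)$ is a
nondegenerate BEG.

\subsection{Statement of results}

For $C\in\cH_{g,q}$, let $T$ be the Tate module of the Jacobian. It
carries the Weil pairing, once we fix a generator of $\Z_\ell(1)$, and
Frobenius acts as an element $F\in\GSp^{(q)}(T)$. The BEG
$X_C^\bullet=X_F^\bullet$ has underlying group $\Pic^0(C)(\F_q)_\ell$.
Let $\mu^q_g$ be its distribution when $C$ is uniform in $\cH_{g,q}$.

Throughout, implied constants and the meaning of ``large'' depend only on
$\ell$, $n$ and $G$.

\begin{thm}\label{t-main}
Fix $G^\bullet\in\cC$. For large $g$ and large admissible $q$,
\begin{equation}\label{e-main}
\E_{\mu^q_g}\#\Surj(*,G^\bullet)=\m_G+O(q^{-1/2}+\ell^{-2g}).
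\end{equation}
As $g$ and $q$ tend to infinity in any manner, with $q$ admissible,
$\mu^q_g$ converges to $\mu$.
\end{thm}

In particular, for fixed large $q$, the upper and lower limits of the
moment as $g\to\infty$ are within $O(q^{-1/2})$ of the moment of $\mu$.
Thus Theorem \ref{t-main} contains \cite[Theorem 3.4]{LST}.

\section{Random matrix theory}\label{s-rmt}

We write $\E_F$ for the average over $F\in\GSp^{(q)}(T)$ with respect to
Haar measure.

\subsection{Frames}

Let $R=\Z/\ell^e$ and $V=T\otimes R$. A \emph{frame} is a tuple of
vectors of $V$ that are linearly independent modulo $\ell$. Any $k$-tuple
$s$ has a Gram matrix $\Gr(s)=(\langle s_i,s_j\rangle)$, which lies in
the group $\Alt_k$ of alternating $k\times k$ matrices over $R$. We
recall two standard facts, the first being Witt's theorem.

\begin{lemma}\label{l-frames}
\begin{enumerate}
\item For a frame $s$ and Haar-random $F$, the frame $F^*s$ is uniformly
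distributed among the frames with Gram matrix $q\Gr(s)$.
\item A uniform element of $V^k$ is a frame with probability
$1-O_k(\ell^{-2g})$. It is a frame with a prescribed Gram matrix with
probability $|\Alt_k|^{-1}+O_k(\ell^{-2g})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts use the fact that pairing with a frame of length $k$ maps $V$
onto $R^k$.

(1) As $\Sp(T)$ surjects onto $\Sp(V)$, it suffices to show that two
frames $s,s'$ with the same Gram matrix lie in one $\Sp(V)$-orbit. If
this matrix is singular modulo $\ell$, choose $c\in R^k$ outside its
column space modulo $\ell$. Append vectors with
$\langle s_i,s_{k+1}\rangle=\langle s'_i,s'_{k+1}\rangle=c_i$. By the
choice of $c$ the longer tuples are again frames, and their Gram matrices
agree. After finitely many steps the Gram matrix is invertible. Now
complete $s$ and $s'$ to bases of $V$ by symplectic bases of their
orthogonal complements, and map one basis to the other.

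(2) Choose the vectors in turn. If the first $j$ form a frame, their
pairings with the next vector are uniform in $R^j$, and that vector fails
to extend the frame with probability $\ell^{j-2g}$.
\end{proof}

\subsection{The moments}\label{ss-moments}

Fix $G^\bullet=(G,\omega,\psi)$ with $G\ne0$, and use the coordinates of
Section \ref{ss-coord}. Take $R=\Z/Nd_r$, and let $S$ be the set of
frames of length $r$. Put $D=\operatorname{diag}(d_i)$, so that
$s+tD=(s_i+d_it_i)_i$ for $s,t\in V^r$. If $s$ is a frame, so is $s+tD$.
Write
\[
\Gr(s,t)=\begin{pmatrix}A&B\\-B^{\mathsf T}&E\end{pmatrix}\in\Alt_{2r}.
\]
The condition $\Gr(s+tD)=q\Gr(s)$ is the linear equation
\begin{equation}\label{e-linear}
d_jB_{ij}-d_iB_{ji}+d_id_jE_{ij}-(q-1)A_{ij}=0
\qquad\text{for all }i,j.
\end{equation}
Let $\Lambda\subset\Alt_{2r}$ be its group of solutions. The left side
defines a homomorphism $\Alt_{2r}\to\Alt_r$ with cokernel
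$\bigoplus_{i<j}R/(d_i,d_j,N)=\bigoplus_{i<j}\Z/n_i$. Hence
\begin{equation}\label{e-size}
|\Lambda|\cdot|\Alt_r|/|\Alt_{2r}|=|(\wedge^2G)[N]|.
\end{equation}

\begin{lemma}\label{l-theta}
The formulas $w_{ij}=\frac{q-1}{2N}A_{ij}$ and $p_{ij}=d_jB_{ij}/n_i$
define a surjective homomorphism $\theta\colon\Lambda\to\cB(G)$.
\end{lemma}

\begin{proof}
By \eqref{e-linear}, $n_i$ divides $d_jB_{ij}$ in $R$. The quotient is
defined modulo $Nd_r/n_i$, hence modulo $d_j$, and $d_j\mid n_ip_{ij}$.
For $i<j$, reducing \eqref{e-linear} modulo $d_i$ gives
$d_i\mid Nw_{ij}$, and reducing it modulo $d_in_j$ gives
\eqref{e-coord}. So $\theta$ is a homomorphism to $\cB(G)$.

Given an element of $\cB(G)$, put $E=0$ and
\[
B_{ij}=\frac{n_ip_{ij}}{d_j}\quad(i\le j),\qquad
B_{ji}=\frac{n_ip_{ij}-2Nw_{ij}}{d_i},\quad
A_{ij}=\frac{2N}{q-1}w_{ij}\quad(i<j).
\]
This solves \eqref{e-linear}. Its image has the required $w_{ij}$, and
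the required $p_{ij}$ for $i\le j$, which is enough by Lemma
\ref{l-coord}.
\end{proof}

Put $\Sigma=\theta^{-1}(\omega,\psi)$. On the vector space $\C[S]$ with
basis $S$, let a similitude $\gamma$ act by
$\gamma[s]=[(\gamma^*)^{-1}s]$, and define an operator $h$ by
\[
h[s]=|V|^{-r}\sum_{\substack{t\in V^r\\ \Gr(s,t)\in\Sigma}}[s+tD].
\]
For $F\in\GSp^{(q)}(T)$ we then have
\begin{equation}\label{e-trace}
\tr(Fh)=|V|^{-r}\,
\#\{(s,t)\in S\times V^r:\ \Gr(s,t)\in\Sigma,\ F^*s=s+tD\}.
\end{equation}

\begin{lemma}\label{l-trace}
If $X=T/(F-1)T$ is finite, then
$\#\Surj(X_F^\bullet,G^\bullet)=\tr(Fh)$.
\end{lemma}

\begin{proof}
Every homomorphism $T\to G$ has the form
$f(x)=\sum_j\langle x,s_j\rangle b_j$ with $s\in V^r$. It is onto if and
only if $s\in S$, and it factors through $X$ if and only if $F^*s=s+tD$
for some $t\in V^r$. Given such an $f$, the vector $s_j$ ranges over a
coset of $d_jV$, and then $t_j$ ranges over a coset of $V[d_j]$. So each
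surjection $f\colon X\to G$ comes from exactly $|V|^r$ pairs $(s,t)$.

For these pairs $\Gr(s,t)\in\Lambda$, since $F^*$ has multiplier $q$. It
remains to check that $f_*(\omega_X,\psi_X)=\theta(\Gr(s,t))$. For
$\omega_X$ this is the definition of $\omega_T$. For $\psi_X$, lift the
$s_i$ to $T$. As $\chi_i\circ f=\frac1{n_i}\langle\cdot,s_i\rangle$,
formula \eqref{e-psi} shows that $f_*\psi_X$ has coordinates
\[
p_{ij}=\frac{\langle(F-1)s_i,s_j\rangle}{n_i}
=\frac{\langle s_i,(F^*-1)s_j\rangle}{n_i}
\equiv\frac{d_jB_{ij}}{n_i}\pmod{d_j}.\qedhere
\]
\end{proof}

\begin{prop}\label{p-haar}
For large $g$ we have $\E_F\tr(Fh)=\m_G+O(\ell^{-2g})$.
\end{prop}

\begin{proof}
We use Lemma \ref{l-frames} and ignore factors $1+O(\ell^{-2g})$. There
are $|V|^{2r}|\Sigma|/|\Alt_{2r}|$ pairs $(s,t)\in S\times V^r$ with
$\Gr(s,t)\in\Sigma$. For each of them $s+tD$ is a frame with Gram matrix
$q\Gr(s)$, so it equals $F^*s$ with probability $|\Alt_r|/|V|^r$. By
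Lemma \ref{l-theta}, \eqref{e-size} and Lemma \ref{l-coord}, the average
of \eqref{e-trace} is therefore
\[
\frac{|\Sigma|\,|\Alt_r|}{|\Alt_{2r}|}
=\frac{|\Lambda|\,|\Alt_r|}{|\cB(G)|\,|\Alt_{2r}|}
=\frac{|(\wedge^2G)[N]|}{|\cB(G)|}=\m_G.\qedhere
\]
\end{proof}

\subsection{The universal measure}\label{ss-measure}

\begin{prop}\label{p-sieve}
Let $\nu_i$ be probability measures on $\cC$ whose $G^\bullet$-moments
tend to $\m_G$ for every $G^\bullet$. Then
$\nu_i(G^\bullet)\to\mu(G^\bullet)$ for every nondegenerate $G^\bullet$.
\end{prop}

\begin{proof}
Fix a nondegenerate $G^\bullet$ of rank $r$. For $X^\bullet\in\cC$ put
$Z=\#\Surj(X^\bullet,G^\bullet)$ and $k=\rk X-r$. Note that $k\ge0$
whenever $Z\neq0$. By Lemma \ref{l-rank},
\[
|\Aut G^\bullet|\,\nu_i(G^\bullet)=\E_{\nu_i}[Z\cdot1_{k=0}].
\]

Let $G_j=G\oplus\F_\ell^j$. We count in two ways the surjections of
groups $X\to G_j$ whose first component is a morphism
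$X^\bullet\to G^\bullet$. The other $j$ components are elements of
$\Hom(X,\F_\ell)$ that are independent modulo $\Hom(G,\F_\ell)$, so the
count is $Z\,\ell^{rj}\prod_{a=0}^{j-1}(\ell^k-\ell^a)$. It is also the
sum of $\#\Surj(X^\bullet,G_j^\bullet)$ over the fibre of
$\cB(G_j)\to\cB(G)$ above $G^\bullet$. This homomorphism is onto because
$G_j\to G$ splits. By Lemma \ref{l-coord}, the expected count tends to
\[
\frac{|\cB(G_j)|}{|\cB(G)|}\,\m_{G_j}
=\frac{|(\wedge^2G_j)[N]|}{|(\wedge^2G)[N]|}\,\m_G
=\ell^{rj+\binom j2}\m_G .
\]
Thus $\E_{\nu_i}[Z\prod_{a=0}^{j-1}(\ell^k-\ell^a)]$ tends to
$\ell^{\binom j2}\m_G$.

Induction on $J$ gives
\begin{equation}\label{e-sieve}
\sum_{j=0}^J(-1)^j
\frac{\prod_{a=0}^{j-1}(\ell^k-\ell^a)}{\prod_{a=1}^j(\ell^a-1)}
=\prod_{a=1}^J\frac{\ell^a-\ell^k}{\ell^a-1}.
\end{equation}
The right side is $1$ for $k=0$, vanishes for $1\le k\le J$, and has sign
$(-1)^J$ for $k>J$. So it bounds $1_{k=0}$ from above for even $J$ and
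from below for odd $J$. Multiply by $Z$, take expectations, and let first
$i$ and then $J$ tend to infinity. We find
\[
\lim_i\E_{\nu_i}[Z\cdot1_{k=0}]
=\m_G\sum_{j\ge0}\frac{(-1)^j\ell^{\binom j2}}{\prod_{a=1}^j(\ell^a-1)}
=c_\ell\,\m_G .
\]
The last step is Euler's identity
$\sum_{j\geq0} z^j/\prod_{a=1}^j(1-x^a)=\prod_{a\ge0}(1-zx^a)^{-1}$ at
$x=-z=\ell^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-measure}]
Fix an admissible $q$, and let $F$ be Haar-random. By Lemma
\ref{l-frames}(1) for frames of length one, $T/(F-1)T$ has on average one
surjection onto $\Z/\ell^e$. If it is infinite, it has at least
$\ell^e-\ell^{e-1}$ of them for every $e$. So it is almost surely finite.
Let $\nu_g$ be the distribution of $X_F^\bullet$. Its moments tend to
$\m_G$, by Lemma \ref{l-trace} and Proposition \ref{p-haar} (and
trivially for $G=0$). It is supported on nondegenerate BEGs, so
$\nu_g\to\mu$ by Proposition \ref{p-sieve}.

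We check that the moments pass to the limit. For a finite abelian
$\ell$-group $H$, summing over subgroups $H'$ and over $\cB(H')$ gives
\[
\E_{\nu_g}\#\Hom(X,H)\longrightarrow\sum_{H'\subset H}|(\wedge^2H')[N]|.
\]
For $H=\Z/\ell^e$ the limit is $e+1$. Since $|X|\ge\ell^e$ implies
$\#\Hom(X,\Z/\ell^e)\ge\ell^e$, we get
$\limsup_g\nu_g(|X|\ge\ell^e)\le(e+1)\ell^{-e}$. Also
$\#\Surj(X^\bullet,G^\bullet)^2\le\#\Hom(X,G\oplus G)$, so by
Cauchy--Schwarz
\[
\limsup_g\,\E_{\nu_g}\bigl[\#\Surj(X^\bullet,G^\bullet)\,
1_{|X|\ge\ell^e}\bigr]=O\bigl(\sqrt{(e+1)\ell^{-e}}\bigr).
\]
Only finitely many BEGs have order less than $\ell^e$. Letting
$e\to\infty$ therefore shows that $\mu$ has moments $\m_G$. The case
$G=0$ says that $\mu$ is a probability measure.

Finally, let $\nu_i$ be any sequence as in Proposition \ref{p-sieve}. It
converges to $\mu$ on the nondegenerate BEGs. These have total
$\mu$-measure $1$, so $\nu_i$ tends to $0$ on the others. Constant
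sequences give uniqueness.
\end{proof}

\subsection{The distribution of the underlying group}

\begin{prop}\label{p-forget}
The $\mu$-measure of the set of BEGs with underlying group $G$ is
\eqref{e-formula}.
\end{prop}

\begin{proof}
We may assume $G\ne0$. By the orbit--stabilizer theorem and Lemma
\ref{l-coord}, the measure is $c_\ell|(\wedge^2G)[N]|/|\Aut G|$ times the
probability that a uniform element of $\cB(G)$ is nondegenerate. We
obtain such an element by applying $\theta$ to a uniform element of
$\Lambda$.

In the bases $\chi_i$ and $(d_j/n_j)b_j$, the map $\psi$ is an
endomorphism of $\bigoplus\Z/n_i$. Group the indices according to the
value of $n_i$, into blocks of sizes $m_1,\dots,m_n$. Modulo $\ell$ the
matrix of $\psi$ is block triangular, and its diagonal blocks are those
of $B$. So $\psi$ is invertible exactly when these blocks are invertible
modulo $\ell$.

If $d_i=d_j<N$, then \eqref{e-linear} gives $B_{ij}\equiv B_{ji}$ modulo
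$\ell$. Conversely, let $B$ be any block diagonal matrix over $R$ whose
first $n-1$ blocks are symmetric. Then $N$ divides $BD-DB^{\mathsf T}$,
so \eqref{e-linear} can be solved for $A$ with $E=0$. The diagonal blocks
modulo $\ell$ depend additively on the element of $\Lambda$. Hence they
are independent, the first $n-1$ are uniform symmetric matrices, and the
last is a uniform matrix.

The last block is invertible with probability
$\prod_{j=1}^{m_n}(1-\ell^{-j})$. A uniform symmetric $m\times m$ matrix
over $\F_\ell$ is invertible with probability
$\sigma_m=\prod_{j\le m,\ j\text{ odd}}(1-\ell^{-j})$ \cite{Mac}. Indeed,
if its first row is nonzero, we can split off an invertible block of size
$1$ or $2$, according as the corner entry is nonzero or zero. This gives
the recursion
$\sigma_m=(1-\ell^{-1})\sigma_{m-1}+\ell^{-1}(1-\ell^{1-m})\sigma_{m-2}$,
which the product satisfies.
\end{proof}

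\section{Proof of Theorem \ref{t-main}}\label{s-proof}

The estimate \eqref{e-main} is trivial for $G=0$, so we keep the notation
of Section \ref{ss-moments}. We first average over equations $y^2=P(x)$,
and then pass to isomorphism classes.

\subsection{The geometric inputs}\label{ss-inputs}

Let $g\geq2$ and $k\in\{2g+1,2g+2\}$. Let $U/\F_q$ be the variety of
monic squarefree polynomials of degree $k$. It is smooth and
geometrically connected of dimension $k$, and has $q^k-q^{k-1}$ rational
points. A bar denotes base change to $\overline\F_q$. The curves
$y^2=P(x)$ give an action of $\pi_1(U)$ on $T$, through the group
$\Gamma$ of similitudes with multiplier in $1+N\Z_\ell$. A point
$P\in U(\F_q)$ has a Frobenius $F_P\in\GSp^{(q)}(T)$, defined up to
conjugacy. We use the following three results.

\smallskip
\noindent\textbf{(M) Monodromy} (J.-K.~Yu; proofs are published in
\cite{AP,Hall}). \emph{The image of $\pi_1(\overline U)$ is
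$\Sp(T)$.}\footnote{This is often quoted for odd $k$, as in
\cite[\S8]{EVW}. The even case follows. On the locus $P(0)\ne0$, the map
$P\mapsto x^{2g+2}P(1/x)/P(0)$ pulls the even family back to a quadratic
twist of the odd one, and $\Sp(T)$ has no subgroup of index $2$.}

\smallskip
\noindent\textbf{(B) Betti numbers} \cite[Proposition 7.8]{EVW}.
\emph{Let $H\neq0$ be a finite abelian $\ell$-group and
$\Delta=H\rtimes\{\pm1\}$. Let $\mathsf{Hn}\to\overline U$ be the finite
\'etale cover whose fibre at $P$ classifies the connected $\Delta$-covers
of $\mathbb P^1$ that have inertia of order $2$ at the roots of $P$ and
are unramified elsewhere on $\mathbb A^1$. There is a constant $K$,
depending only on $H$, such that $\dim H^i(\mathsf{Hn},\Q_L)\le K^{i+1}$
for all $i$, whenever the prime $L$ is sufficiently large in terms of
$H$, $q$ and $k$.}

The non-splitting hypothesis of \cite{EVW} holds here because, by Sylow's
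theorem, the involutions in any subgroup of $\Delta$ are conjugate in
that subgroup. We take $H=R^r$, and fix such a prime $L$ and an
isomorphism $\overline\Q_L\cong\C$.

\smallskip
\noindent\textbf{(T) The trace formula and Deligne's bounds}
\cite[\S3.3]{Deligne}. \emph{Let $W$ be a representation of a finite
quotient of $\pi_1(U)$, viewed also as a lisse sheaf. Then}
\[
\Bigl|\,q^{-k}\!\!\sum_{P\in U(\F_q)}\!\!\tr(F_P\mid W)
-\tr\bigl(\mathrm{Frob}_q\mid W^{\pi_1(\overline U)}\bigr)\Bigr|
\le\sum_{i\ge1}q^{-i/2}\dim H^i(\overline U,W).
\]
Here Frobenius elements are arithmetic. This form comes from applying the
trace formula to $W^\vee$, since $H_c^{2k-i}(\overline U,W^\vee)$ has
weights at most $2k-i$ and is Poincar\'e dual to $H^i(\overline U,W)$. If
$W$ comes from a representation of $\Gamma$, then by (M) the main term is
$\E_F\tr(F\mid W)$.

\subsection{Averaging over equations}

\begin{prop}\label{p-equations}
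Let $g$ and $q$ be large. The average of
$\#\Surj(X_C^\bullet,G^\bullet)$ over the curves $C\colon y^2=aP(x)$,
with $a\in\F_q^\times$ and $P\in U(\F_q)$, is
$\m_G+O(q^{-1/2}+\ell^{-2g})$.
\end{prop}

\begin{proof}
Let $W\cong\C[S/{\pm1}]$ be the subspace of $\C[S]$ fixed by
$-1\in\Gamma$. We first bound its cohomology. A frame $s\in S$ is the
same as a surjection $T\to R^r$, $x\mapsto(\langle x,s_i\rangle)_i$, and
so the same as a connected unramified $R^r$-cover of the geometric curve.
The hyperelliptic involution acts on $T$ as $-1$. Hence this cover is
Galois over $\mathbb P^1$ with group $\Delta=R^r\rtimes\{\pm1\}$, and the
identification with $\Delta$ is unique up to conjugation by $R^r$. Two
frames give isomorphic $\Delta$-covers exactly when they agree up to
sign. So $S/{\pm1}$ embeds in the fibre of $\mathsf{Hn}$, compatibly with
$\pi_1(\overline U)$, and (B) gives
\[
\dim H^i(\overline U,W)\le K^{i+1}.
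\]

Next, $h$ commutes with $\Gamma$. Indeed, $\Gamma$ multiplies Gram
matrices by scalars congruent to $1$ modulo $N$, and these preserve
$\Sigma$ because $N$ kills $\cB(G)$. So $h$ preserves $W$, its
generalized eigenspaces $W_\lambda\subset W$ are representations of
$\Gamma$, and
\[
\tr(\gamma h\mid W)=\sum_\lambda\lambda\tr(\gamma\mid W_\lambda)
\qquad(\gamma\in\Gamma).
\]
The matrix of $h$ has nonnegative entries and column sums at most $1$, so
$|\lambda|\le1$. Apply (T) to each $W_\lambda$ and add the results with
weights $\lambda$. For $q\ge4K^2$ we obtain
\[
\Bigl|\,q^{-k}\!\!\sum_{P\in U(\F_q)}\!\!\tr(F_Ph\mid W)
-\E_F\tr(Fh\mid W)\Bigr|
\le\sum_{i\ge1}q^{-i/2}K^{i+1}\le2K^2q^{-1/2}.
\]

Finally, $\tr(Fh\mid W)$ is the mean of $\tr(\gamma h\mid\C[S])$ over the
two similitudes $\gamma=\pm F$. Hence
$\E_F\tr(Fh\mid W)=\m_G+O(\ell^{-2g})$ by Proposition \ref{p-haar}. The
curve $y^2=aP(x)$ has Frobenius $F_P$ or $-F_P$, according as $a$ is a
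square or not. So by Lemma \ref{l-trace}, $\tr(F_Ph\mid W)$ is the
average over $a$ of $\#\Surj(X_C^\bullet,G^\bullet)$. Since
$|U(\F_q)|=q^k(1-q^{-1})$, the proposition follows.
\end{proof}

\subsection{Averaging over curves}

\begin{proof}[Proof of Theorems \ref{t-main} and \ref{t-intro}]
Squarefree polynomials of degree $2g+1$ or $2g+2$ are the same as
squarefree binary forms of degree $2g+2$. Proposition \ref{p-equations}
thus gives the estimate \eqref{e-main} for the average over these forms.
The set $\cH_{g,q}$ is their set of orbits under
$\mathrm{GL}_2(\F_q)\times\F_q^\times$, where $(\gamma,u)$ sends $P$ to
$u^2P\circ\gamma^{-1}$. There are at least $q^{2g+2}$ forms, and so at
least $q^{2g-3}$ orbits.

Call a form, and its orbit, \emph{special} if it is an eigenvector of
some non-scalar $\gamma\in\mathrm{GL}_2(\F_q)$. Every other form has a
stabilizer of order $2(q-1)$. So the averages over non-special forms and
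over non-special orbits are equal.

Over $\overline\F_q$, a non-scalar $\gamma$ is projectively conjugate to
$x\mapsto\zeta x$ with $\zeta\neq1$, or to $x\mapsto x+1$. In the first
case consecutive monomials have different eigenvalues. In the second the
eigenvectors are polynomials in $x^p-x$, where $p$ is the characteristic.
In both cases the eigenspaces have dimension at most $g+2$. There are
fewer than $q^3$ choices of $\gamma$ up to scalars, and fewer than $q$
eigenvalues in $\F_q$, so at most $q^{g+6}$ forms are special.

The special forms and the special orbits therefore each make up a
proportion at most $q^{9-g}$. Since
$\#\Surj(X_C^\bullet,G^\bullet)\le|G|^{2g}$, removing them changes either
average by at most $q^{9-g}|G|^{2g}$. This is at most $q^{-1/2}$ once
$q\ge|G|^4$ and $g\ge19$. This proves \eqref{e-main}.

If $g$ and $q$ both tend to infinity, then \eqref{e-main} shows that
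every moment of $\mu^q_g$ converges to that of $\mu$. By Theorem
\ref{t-measure}, $\mu^q_g\to\mu$, which completes the proof of Theorem
\ref{t-main}. Summing over the finitely many BEGs with underlying group
$G$ and applying Proposition \ref{p-forget} gives Theorem \ref{t-intro}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Achter} J.~Achter, \emph{The distribution of class groups of
function fields}, J. Pure Appl. Algebra \textbf{204} (2006), 316--333.

\bibitem{AP} J.~Achter and R.~Pries, \emph{The integral monodromy of
hyperelliptic and trielliptic curves}, Math. Ann. \textbf{338} (2007),
187--206.

\bibitem{CL} H.~Cohen and H.~W. Lenstra, Jr., \emph{Heuristics on class
groups of number fields}, Number Theory, Noordwijkerhout 1983, Lecture
Notes in Math. \textbf{1068}, Springer, 1984, 33--62.

\bibitem{Deligne} P.~Deligne, \emph{La conjecture de Weil. II}, Publ.
Math. IH\'ES \textbf{52} (1980), 137--252.

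\bibitem{EVW} J.~Ellenberg, A.~Venkatesh and C.~Westerland,
\emph{Homological stability for Hurwitz spaces and the Cohen--Lenstra
conjecture over function fields}, Ann. of Math. \textbf{183} (2016),
729--786.

\bibitem{FW} E.~Friedman and L.~Washington, \emph{On the distribution of
divisor class groups of curves over a finite field}, Th\'eorie des
nombres (Qu\'ebec, 1987), de Gruyter, 1989, 227--239.

\bibitem{Garton} D.~Garton, \emph{Random matrices, the Cohen--Lenstra
heuristics, and roots of unity}, Algebra Number Theory \textbf{9} (2015),
149--171.

\bibitem{Hall} C.~Hall, \emph{Big symplectic or orthogonal monodromy
modulo $\ell$}, Duke Math. J. \textbf{141} (2008), 179--203.

\bibitem{LL} A.~Landesman and I.~Levy, \emph{The Cohen--Lenstra moments
over function fields via the stable homology of non-splitting Hurwitz
spaces}, arXiv:2410.22210.

\bibitem{LY} J.~Lee and M.~Yu, \emph{Cokernels of random $p$-adic
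orthogonal matrices and their linearizations}, arXiv:2609.26404.

\bibitem{LST} M.~Lipnowski, W.~Sawin and J.~Tsimerman,
\emph{Cohen--Lenstra heuristics and bilinear pairings in the presence of
roots of unity}, arXiv:2007.12533.

\bibitem{LT} M.~Lipnowski and J.~Tsimerman, \emph{Cohen--Lenstra
heuristics for \'etale group schemes and symplectic pairings}, Compos.
Math. \textbf{155} (2019), 758--775.

\bibitem{Mac} J.~MacWilliams, \emph{Orthogonal matrices over finite
fields}, Amer. Math. Monthly \textbf{76} (1969), 152--164.

\bibitem{Malle} G.~Malle, \emph{Cohen--Lenstra heuristic and roots of
unity}, J. Number Theory \textbf{128} (2008), 2823--2835.

\bibitem{Sawin} W.~Sawin, \emph{Identifying measures on non-abelian
groups and modules by their moments via reduction to a local problem},
arXiv:2006.04934.

\bibitem{SW1} W.~Sawin and M.~M. Wood, \emph{The moment problem for
random objects in a category}, arXiv:2210.06279.

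\bibitem{SW2} W.~Sawin and M.~M. Wood, \emph{Conjectures for
distributions of class groups of extensions of number fields containing
roots of unity}, arXiv:2301.00791.

\bibitem{SW3} W.~Sawin and M.~M. Wood, \emph{Distributions of unramified
extensions of global fields}, arXiv:2602.21032.

\bibitem{VP} R.~Van Peski, \emph{Symmetric functions and the explicit
moment problem for abelian groups}, arXiv:2402.16625.

\end{thebibliography}

\end{document}
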